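\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\cli}{\mathcal{I}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\pq}{P_{\mathcal{Q}}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\re}{Re}

\newtheorem{Question}{\sc Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The commutant lifting property]{Quotient modules on the polydisc with the commutant lifting property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quotient module of $H^2(\D^n)$ has the lifting property if every operator commuting with its compressed shifts is the compression of a multiplier of the same norm. For $n=1$ this always holds, by Sarason's theorem. We prove that for $n\geq 2$ and a nonconstant inner function $\theta$, the module $H^2(\D^n)/\theta H^2(\D^n)$ has the lifting property if and only if $\theta$ is a disc automorphism in one of the variables. We also settle the question for finite-dimensional quotient modules and for tensor products in every dimension, and, on the bidisc, for all quotients by polynomial ideals and all zero sets of bounded functions. In each case the only examples come from one-variable model spaces and holomorphic retracts. As an application, we determine the zero sets of bounded functions, in the bidisc and in the ball, on which Pick's criterion for the Szeg\H{o} kernel is valid.
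\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $H^2=H^2(\D^n)$ be the Hardy space of the polydisc, with Szeg\H{o} kernel
\[
k_a(z)=\prod_{i=1}^n (1-\bar a_i z_i)^{-1} \qquad (a,z\in\D^n).
\]
Each $f$ in $H^\infty=H^\infty(\D^n)$ defines a multiplication operator $M_f$ on $H^2$. A \textit{submodule} is a closed subspace invariant under $M_{z_1},\ldots,M_{z_n}$, and a \textit{quotient module} is the orthogonal complement of a submodule. For a quotient module $\clq$ we put
\[
C_f=\pq M_f|_{\clq} \qquad (f\in H^\infty),
\]
and $C_i=C_{z_i}$. A \textit{module map} is a bounded operator on $\clq$ that commutes with $C_1,\ldots,C_n$. We say that $\clq$ has the \textit{lifting property} if for every module map $X$ there is $\varphi\in H^\infty$ such that
\[
X=C_\varphi \quad\text{and}\quad \|\varphi\|_\infty=\|X\|.
\]

When $n=1$, the proper quotient modules are the model spaces $K_u=H^2(\D)\ominus uH^2(\D)$ with $u$ inner. Sarason \cite{Sa} proved that all of them have the lifting property, and derived the interpolation theorems of Pick and Carath\'eodory from this fact. It is well known that his theorem does not extend to all quotient modules when $n\geq2$. This leaves the following problem.

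\begin{Question}\label{Q}
On which quotient modules of $H^2(\D^n)$ does Sarason's theorem hold? In particular, for which inner functions $\theta$ does it hold on $H^2\ominus\theta H^2$?
\end{Question}

Deepak and Sarkar \cite{DS} gave necessary and sufficient conditions, in terms of $L^1$ duality, for an individual module map to lift. Analogues for the ball and other domains appear in \cite{BDS, Mal}. It is also shown in \cite{DS} that lifting fails on the polynomials of degree at most $N$, $N\geq 1$, and holds on the functions that are independent of a given set of variables. On the bidisc, Nakazi and Seto \cite{NS} proved lifting type theorems for doubly commuting compressed shifts. Nakazi \cite{N} studied finite rank module maps on quotient modules defined by zero sets, and gave a sufficient condition for Pick interpolation. For $\clq=H^2\ominus\theta H^2$, the number $\|C_f\|$ is the norm of the big Hankel operator with symbol $\bar\theta f$. Nehari's theorem fails for big Hankel operators in general \cite{CS, F}, but this does not decide what happens for a prescribed $\theta$. To our knowledge, no classification was available for inner functions, or even for finite-dimensional quotient modules.

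Our first result answers the second part of Question \ref{Q} completely.

\begin{thm}\label{thm: Beurling}
Let $n\geq2$ and let $\theta$ be a nonconstant inner function on $\D^n$. Then $H^2\ominus\theta H^2$ has the lifting property if and only if $\theta(z)=\tau(z_i)$ for some $i$ and some automorphism $\tau$ of $\D$.
\end{thm}

To state the second result we describe two families of examples. A \textit{coordinate model space} is a quotient module which, after a permutation of the variables, has the form
\[
\clq_1\otimes\C k_{a_2}\otimes\cdots\otimes\C k_{a_n},
\]
where $\clq_1$ is a nonzero quotient module of $H^2(\D)$ and $a_2,\ldots,a_n\in\D$. It has the lifting property by the one-variable theory. Next, for a nonempty set $E\subseteq\D^n$ let
\[
\clq_E=\overline{\operatorname{span}}\,\{k_a: a\in E\}.
\]
We call $\clq_E$ a \textit{retract module} if $E=r(\D^n)$ for a holomorphic map $r:\D^n\to\D^n$ with $r\circ r=r$. Let $X$ be a module map on such a $\clq_E$ and put $h=XP_{\clq_E}1$. The joint eigenspaces of the $M_{z_i}^*$ are one-dimensional, so $X^*k_a=\overline{h(a)}k_a$ for $a\in E$. Hence $|h|\leq\|X\|$ on $E$ and $X=C_{h\circ r}$. Thus retract modules have the lifting property too.

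\begin{thm}\label{thm: classes}
Let $n\geq 2$ and let $\clq$ be a nonzero quotient module of $H^2(\D^n)$ satisfying one of the following conditions.
\begin{enumerate}
\item[(a)] $\clq$ is a tensor product of $n$ quotient modules of $H^2(\D)$.
\item[(b)] $\clq$ has a nonzero module map of finite rank (for instance, $\dim\clq<\infty$).
\item[(c)] $n=2$, $\clq$ is the closed span of finite-dimensional quotient modules, and $\clq^\perp$ contains a nonzero bounded function.
\item[(d)] $n=2$ and $\clq^\perp$ is generated by polynomials.
\end{enumerate}
Then $\clq$ has the lifting property if and only if it is a coordinate model space or a retract module.
\end{thm}

Section \ref{sec: Beurling} contains the proof of Theorem \ref{thm: Beurling}. Its main step is a necessary condition that applies to every quotient module (Proposition \ref{prop: slice}). If lifting holds, then the bounded functions in $\clq^\perp$, restricted to the diagonal disc, either vanish identically or span a subspace of $H^2(\D)$ of codimension at most one.

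In Section \ref{sec: tensor} we prove cases (a) and (b) by perturbing module maps that attain their norm. Section \ref{sec: bidisc} treats cases (c) and (d). The closest earlier result here is the theorem of Agler and McCarthy \cite{AM}: a relatively polynomially convex subset of $\D^2$, from which every polynomial has a holomorphic extension with the same supremum norm, is a retract (see also \cite{GHW}). We use their notion of balanced discs and their passage from balanced sets to graphs. The lifting property concerns the operator norm of $C_f$, which can be larger than the supremum of $|f|$ on the zero set, and which is meaningful even when there are no zeros.

Section \ref{sec: Pick} applies these results to Pick interpolation and gives the corresponding statements for the ball.

We do not answer the first part of Question \ref{Q} for every quotient module. Outside the classes above we prove only necessary conditions (Propositions \ref{prop: slice} and \ref{prop: graph}). Nor do we consider lifts of larger norm.

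From now on $n\geq 2$. We write $m$ for normalized Lebesgue measure on $\T$ or $\T^n$, and $Z(\mathcal F)$ for the set of common zeros in $\D^n$ of a family $\mathcal F$ of functions. For each automorphism $\tau$ of $\D^n$ there is a unitary weighted composition operator on $H^2$ that carries $M_f$ to $M_{f\circ\tau}$. It preserves the lifting property and both families of examples, so we change coordinates by automorphisms freely.

\section{Proof of Theorem \ref{thm: Beurling}}\label{sec: Beurling}

In this section and the next two, $\clq$ is a nonzero quotient module and
\[
\cls=\clq^\perp, \qquad \cli=\cls\cap H^\infty .
\]
We have $H^\infty\cls\subseteq\cls$ and $\cli H^2\subseteq\cls$, and $f\mapsto C_f$ is a homomorphism with kernel $\cli$. If $\clq$ has the lifting property, then $\|C_f\|=\operatorname{dist}(f,\cli)$. In that case every bounded linear functional $\ell$ on $H^\infty$ that vanishes on $\cli$ satisfies
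\begin{equation}\label{eq: functional}
|\ell(f)|\leq\|\ell\|\,\|C_f\| \qquad (f\in H^\infty).
\end{equation}

We need the fact that cross-commutators are dominated by defect operators. It is due to Bhattacharjee, Das, Debnath and Sarkar \cite[Lemma 2.3]{BDDS}, and we include the short proof.

\begin{lem}\label{lem: defect}
If $i\neq j$, then $[C_i,C_j^*]^*[C_i,C_j^*]\leq I-C_i^*C_i$.
\end{lem}

\begin{proof}
Let $A_i=P_{\cls}M_{z_i}|_{\clq}$. Since $M_{z_i}$ is an isometry that commutes with $M_{z_j}^*$, we have
\[
I-C_i^*C_i=A_i^*A_i \quad\text{and}\quad C_iC_j^*-C_j^*C_i=A_j^*A_i .
\]
The claim follows because $\|A_j\|\leq1$.
\end{proof}

The inequality survives in every representation of $\clb(\clq)$, where it produces backward orbits.

\begin{lem}\label{lem: orbit}
Let $\pi$ be a unital $*$-representation of $\clb(\clq)$, let $T_i=\pi(C_i)$, and set
\[
\cln=\{\xi: T_1\xi=\cdots=T_n\xi \text{ and } \|T_1\xi\|=\|\xi\|\}.
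\]
If $\xi\in\cln$, then $T_1^*\xi\in\cln$ and $T_1T_1^*\xi=\xi$.
\end{lem}

\begin{proof}
A contraction $T$ preserves the norm of a vector $v$ exactly when $T^*Tv=v$. So $T_i^*T_i\xi=\xi$ for all $i$, and Lemma \ref{lem: defect} gives
\[
T_iT_j^*\xi=T_j^*T_i\xi=T_j^*T_j\xi=\xi \qquad (i\neq j).
\]
It follows that $\|T_j^*\xi\|=\|\xi\|$ and that $T_i$ preserves the norm of $T_j^*\xi$. Hence $T_j^*\xi=T_i^*T_iT_j^*\xi=T_i^*\xi$. The vector $\xi'=T_j^*\xi$ is therefore independent of $j$, has the same norm as $\xi$, and satisfies $T_i\xi'=\xi$ for every $i$.
\end{proof}

We also use Taylor's formula with bounded remainder. For $f\in H^\infty$ and $N\geq1$,
\begin{equation}\label{eq: Taylor}
f=p+\sum_{|\mu|=N}z^\mu f_\mu ,
\end{equation}
where $p$ is a polynomial of degree less than $N$ and $f_\mu\in H^\infty$. For $N=1$ this is obtained by setting the variables equal to zero one at a time, and the general case follows by iteration. The same formula holds in $H^2$.

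A \textit{balanced disc} is a map $\gamma=(\tau_1,\ldots,\tau_n):\D\to\D^n$ in which each $\tau_i$ is an automorphism of $\D$. We use the same name for its range.

\begin{prop}\label{prop: slice}
Suppose $\clq$ has the lifting property, and let $\gamma$ be a balanced disc. Then the closure of $\{f\circ\gamma: f\in\cli\}$ in $H^2(\D)$ is either $\{0\}$ or has codimension at most one.
\end{prop}

\begin{proof}
We may assume that $\gamma(\lambda)=(\lambda,\ldots,\lambda)$. Call the closure $\mathcal M$, and suppose that its codimension is at least two. Then there is a unit vector $y\perp\mathcal M$ with $y(0)=0$. Write $y=\lambda x$ and define
\[
\ell(f)=\ip{(f\circ\gamma)x}{y}=\int_\T\bar\lambda\,(f\circ\gamma)\,|x|^2\,dm \qquad (f\in H^\infty).
\]
The space $\mathcal M$ is shift invariant, so it contains $(f\circ\gamma)x$ whenever $f\in\cli$. Thus $\ell$ vanishes on $\cli$. Also $\|\ell\|=1$ and $\ell(z_i)=1$ for all $i$.

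By \eqref{eq: functional} and the Hahn--Banach theorem, $C_f\mapsto\ell(f)$ extends to a functional of norm one on the $C^*$-algebra $\clb(\clq)$. Hence there are a unital $*$-representation $\pi$ of $\clb(\clq)$ and unit vectors $\xi,\eta$ such that
\[
\ell(f)=\ip{\pi(C_f)\xi}{\eta} \qquad (f\in H^\infty).
\]
In the notation of Lemma \ref{lem: orbit}, the equalities $\ell(z_i)=1$ force $T_i\xi=\eta$. So $\xi\in\cln$ and $T_1^*\eta=\xi$, and therefore
\begin{equation}\label{eq: state}
\ip{\pi(C_g)\xi}{\xi}=\ell(z_1g)=\int_\T (g\circ\gamma)|x|^2\,dm \qquad (g\in H^\infty).
\end{equation}
Put $\xi_N=T_1^{*N}\xi$. By Lemma \ref{lem: orbit}, $T_i\xi_N=\xi_{N-1}$ for all $i$ and all $N\geq1$. Taking $g=z_1^N$ in \eqref{eq: state} and conjugating, we obtain
\begin{equation}\label{eq: moments}
\ip{\xi_N}{\xi}=\int_\T\bar\lambda^N|x|^2\,dm .
\end{equation}

Now fix $f\in\cli$ and let $F=(f\circ\gamma)|x|^2\in L^1(\T)$. We show that all Fourier coefficients of $F$ vanish. Equation \eqref{eq: state} with $g=z_1^Nf$ gives $\int\lambda^NF\,dm=0$ for $N\geq0$. For $N\geq1$, expand $f$ as in \eqref{eq: Taylor}, and write $p\circ\gamma=\sum_{j<N}c_j\lambda^j$ and $g=\sum_{|\mu|=N}f_\mu$. Then
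\begin{equation}\label{eq: two expansions}
\begin{split}
f\circ\gamma&=\sum_{j<N}c_j\lambda^j+\lambda^N(g\circ\gamma),\\
\pi(C_f)\xi_N&=\sum_{j<N}c_j\xi_{N-j}+\pi(C_g)\xi .
\end{split}
\end{equation}
Combining this with \eqref{eq: state} and \eqref{eq: moments}, and using $C_f=0$, we find
\[
\int_\T\bar\lambda^NF\,dm=\ip{\pi(C_f)\xi_N}{\xi}=0 .
\]
Thus $F=0$. Since $x\neq0$ almost everywhere, $f\circ\gamma=0$. This proves that $\mathcal M=\{0\}$.
\end{proof}

We record two consequences for use in Section \ref{sec: bidisc}.

\begin{cor}\label{cor: zeros}
Suppose $\clq$ has the lifting property.
\begin{enumerate}
\item If $Z(\cli)$ contains two distinct points of a balanced disc, then it contains the whole disc.
\item If $\cli\neq\{0\}$ and $a\in Z(\cli)$, then $df(a)\neq0$ for some $f\in\cli$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is immediate from Proposition \ref{prop: slice}. For (2), assume that $a=0$ and that $df(0)=0$ for all $f\in\cli$. By the same proposition, every $f\in\cli$ vanishes on all the discs $\lambda\mapsto\lambda\zeta$ with $\zeta\in\T^n$. Its homogeneous terms then vanish on $\T^n$, so $f=0$.
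\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: Beurling}]
If $\theta=\tau(z_i)$, then $H^2\ominus\theta H^2$ is the retract module of the set $\{z_i=\tau^{-1}(0)\}$.

Conversely, suppose that $\clq=H^2\ominus\theta H^2$ has the lifting property. Here $\cli=\theta H^\infty$. By Fubini's theorem, the slice $\theta_\zeta(\lambda)=\theta(\lambda\zeta)$ is inner for almost every $\zeta\in\T^n$, and it is then nonconstant because $|\theta(0)|<1$. By Proposition \ref{prop: slice}, $\theta_\zeta H^2(\D)$ has codimension one, so $\theta_\zeta$ is an automorphism of $\D$. Consequently, almost every slice of the inner function
\[
\sigma=\frac{\theta-\theta(0)}{1-\overline{\theta(0)}\,\theta}
\]
is a rotation. The homogeneous terms of $\sigma$ of degree other than one thus vanish almost everywhere on $\T^n$, and so $\sigma=\sum_i c_iz_i$. Now
\[
\sum_i|c_i|=\|\sigma\|_\infty=1 \quad\text{and}\quad \sum_i|c_i|^2=\|\sigma\|_2^2=1 .
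\]
Hence one $c_i$ is unimodular and the others are zero. This gives the required form of $\theta$.
\end{proof}

\begin{ex}
Even dependence on a single variable is not enough. For $\theta=z_1^2$ on $\D^2$ we have
\[
\|C_{z_1+z_2}\|=\sup_{|w|=1}\left\|\begin{pmatrix}w&0\\1&w\end{pmatrix}\right\|=\frac{1+\sqrt5}{2}.
\]
Any $\varphi$ with $C_\varphi=C_{z_1+z_2}$ satisfies $\varphi(\lambda,\lambda)=2\lambda+O(\lambda^2)$, and so $\|\varphi\|_\infty\geq2$.
\end{ex}

\section{Tensor products and finite rank module maps}\label{sec: tensor}

For a tensor product we find a direction in which the operator norm grows at most quadratically, while the distance to $\cli$ grows linearly.

\begin{prop}\label{prop: tensor}
Let $\clq=\clq_1\otimes\cdots\otimes\clq_n$, where each $\clq_i$ is a nonzero quotient module of $H^2(\D)$. Suppose that $\clq_1\neq H^2(\D)$, and that $\clq_1$ and $\clq_2$ both have dimension at least two. Then $\clq$ does not have the lifting property.
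\end{prop}

\begin{proof}
Write $\clq_1=K_u$ and $c=u(0)$, so that $|c|<1$, and let $T$ be the compressed shift on $K_u$. Put $x_i=P_{\clq_i}1$. Then $x_1=1-\bar cu$, and each $x_i$ is either of this form or equal to $1$. In particular, each $x_i$ is invertible in $H^\infty(\D)$. Define
\[
y=\frac{u-c}{z}\in K_u, \qquad \alpha=\frac{y}{x_1}, \qquad A=\alpha(T).
\]
Since $z\alpha=(u-c)/(1-\bar cu)$, the function $\alpha$ is inner and $TA=-cI$. Moreover $Ax_1=y$ and $\|x_1\|=\|y\|$, so the contraction $A$ maps $K_u\ominus\C x_1$ into $K_u\ominus\C y$. If $v\in K_u\ominus\C y$, then $zv\in K_u$ and hence $\|Tv\|=\|v\|$. It follows that
\begin{equation}\label{eq: gap}
\|Av\|=|c|\,\|v\| \qquad (v\in K_u\ominus\C x_1).
\end{equation}

Bounded functions are dense in each $\clq_i$, because the reproducing kernels of $\clq_i$ are bounded. So we can choose nonzero bounded functions $g\in\clq_1$ and $b\in\clq_2$ with $g\perp y$ and $b(0)=0$. Note that
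\begin{equation}\label{eq: corner}
\ip{gx_1}{y}=\ip{g}{y}-\bar c\,\ip{ug}{y}=0 .
\end{equation}
Let $h=g(z_1)b(z_2)$ and $M=\|h\|_\infty$, and regard $\alpha$ as a function of $z_1$. Put $\clq'=\clq_2\otimes\cdots\otimes\clq_n$. Decompose the domain $\clq$ into $x_1\otimes\clq'$ and its complement, and the target $\clq$ into $y\otimes\clq'$ and its complement. Then $C_\alpha=A\otimes I$ is block diagonal, and the upper left block of $C_h$ is zero by \eqref{eq: corner}. With \eqref{eq: gap} this gives, as $t\downarrow0$,
\begin{equation}\label{eq: quadratic}
\|C_{\alpha+th}\|\leq\left\|\begin{pmatrix}1&Mt\\Mt&|c|+Mt\end{pmatrix}\right\|=1+O(t^2).
\end{equation}

Now let $x=\prod_i x_i(z_i)$ and $e=h\prod_{i\geq3}x_i(z_i)$. Both $\alpha x$ and $e$ are bounded functions in $\clq$. For small $\varepsilon>0$, the function
\[
\nu=|x|^2+2\varepsilon\re(\alpha\bar e)
\]
is positive on $\T^n$. Define $\ell(f)=\int_{\T^n}f\bar\alpha\nu\,dm$ for $f\in H^\infty$. Then $\|\ell\|=\ell(\alpha)=\int\nu\,dm$. Since $b(0)=0$, integration in $z_2$ shows that $\int f\bar\alpha^2e\,dm=0$. Therefore
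\[
\ell(f)=\ip{fx}{\alpha x}+\varepsilon\ip{f}{e},
\]
and $\ell$ vanishes on $\cli$. By \eqref{eq: corner},
\[
\ell(h)=\varepsilon\|h\|_2^2\prod_{i\geq3}\|x_i\|_2^2>0 .
\]
If $\clq$ had the lifting property, \eqref{eq: functional} would give $\|C_{\alpha+th}\|\geq1+t\,\ell(h)/\|\ell\|$ for $t>0$. This contradicts \eqref{eq: quadratic}.
\end{proof}

Next we show that a finite rank module map, together with lifting, forces a tensor product structure. We use Sarason's observation that a maximizing vector determines the lift \cite[Section 5]{Sa}. It was applied to rank one maps on homogeneous quotient modules in \cite{DS}. Here we apply it along a curve of module maps and differentiate.

\begin{prop}\label{prop: rank}
If $\clq$ has the lifting property and a nonzero module map of finite rank, then $\clq$ is a coordinate model space.
\end{prop}

\begin{proof}
Let $X_0$ be such a map. Its range $\mathcal R$ is finite-dimensional and invariant under the $C_i$. So $\mathcal R$ contains a unit vector $e$ with $C_ie=a_ie$ for some $a\in\C^n$, and there is a nonzero functional $L$ on $\mathcal R$ that vanishes on $\sum_i(C_i-a_i)\mathcal R$. The vector $v\in\clq$ representing $LX_0$ is nonzero and satisfies $M_{z_i}^*v=\bar a_iv$. Hence $a\in\D^n$ and $k_a\in\clq$. After an automorphism we may assume that $a=0$. Then $1\in\clq$, and
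\[
X=\ip{\,\cdot\,}{1}\,e
\]
is a module map of norm one.

Let $Y$ be any module map, and let $\varphi$ be a lift of the same norm. If $\|Yx\|=\|Y\|\|x\|$, then equality holds in $\|\pq(\varphi x)\|\leq\|\varphi x\|\leq\|Y\|\|x\|$. Thus $Yx=\varphi x$ and
\begin{equation}\label{eq: moduli}
|Yx|^2=\|Y\|^2|x|^2 \quad\text{a.e. on } \T^n .
\end{equation}
Taking $Y=X$ and $x=1$, we see that $e$ is inner.

We claim that
\begin{equation}\label{eq: projection}
\pq h=e\,\overline{M_h^*e} \qquad (h\in H^\infty).
\end{equation}
Both sides are linear in $h$ and agree for $h=e$, so we may assume that $h\perp e$. For real $t$ put $Y_t=X+tC_h$. The operator $X^*X$ is the projection onto the constants. Hence, for small $t$, the number $s_t=\|Y_t\|^2$ is a simple isolated eigenvalue of $Y_t^*Y_t$. Let $x_t$ be the eigenvector with $\ip{x_t}{1}=1$. Both $s_t$ and $x_t$ are smooth in $t$, and we write $s'$ and $x'$ for their derivatives at $0$. We have $x'\perp1$, so $Xx'=0$, and also $X^*C_h1=0$. Differentiating $Y_t^*Y_tx_t=s_tx_t$ therefore gives
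\[
M_h^*e=s'\cdot1+x' .
\]
Since $\ip{M_h^*e}{1}=\ip{e}{h}=0$, we get $s'=0$ and $x'=M_h^*e$. The derivative of $Y_tx_t$ at $0$ is $C_h1=\pq h$. We now differentiate in $L^1(\T^n)$ the identity $|Y_tx_t|^2=s_t|x_t|^2$ supplied by \eqref{eq: moduli}, and obtain
\[
\re(\bar e\,\pq h)=\re(M_h^*e).
\]
This equality and the same one for $\sqrt{-1}\,h$ yield \eqref{eq: projection}.

Write $e=\sum_{j\geq0}z_1^je_j$ with $e_j\in H^\infty(\D^{n-1})$, and let $g_j=M_{z_1}^{*j}e$. Then $e_j=g_j-z_1g_{j+1}$, and $e\bar g_j\in H^2$ by \eqref{eq: projection}. So
\[
z_1e\,\bar e_j=z_1e\,\bar g_j-e\,\bar g_{j+1}\in H^2 .
\]
Taking coefficients in $z_1$, we find that $e_l\bar e_j\in H^2(\D^{n-1})$ for all $j$ and $l$. The same then holds for the conjugate function, so $e_l\bar e_j$ is constant. Hence all the $e_l$ are scalar multiples of one function. In other words, $e$ is the product of a function of $z_1$ and a function of the other variables. The argument applies to each variable, and so $e=\prod_i\alpha_i(z_i)$ with one-variable inner functions $\alpha_i$, possibly constant.

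In one variable, the projection of $h\in H^\infty(\D)$ onto $K_{z\alpha}$ is $\alpha\,\overline{M_h^*\alpha}$. Applying \eqref{eq: projection} to monomials, we conclude that
\[
\clq=K_{z\alpha_1}\otimes\cdots\otimes K_{z\alpha_n}.
\]
By Proposition \ref{prop: tensor}, at most one factor has dimension greater than one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: classes}, cases \textup{(a)} and \textup{(b)}]
Sufficiency was shown in the introduction, and necessity in case (b) is Proposition \ref{prop: rank}. Suppose that a tensor product has the lifting property and is not a coordinate model space. Then at least two factors have dimension greater than one. By Proposition \ref{prop: tensor}, every such factor equals $H^2(\D)$. The other factors have the form $\C k_{a_i}$, so $\clq$ is the retract module of the set on which those coordinates equal $a_i$.
\end{proof}

\section{Quotient modules on the bidisc}\label{sec: bidisc}

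In this section $n=2$. We first show that an isolated or embedded zero produces a module map of rank one.

\begin{lem}\label{lem: curve}
Suppose $\clq$ has no nonzero module map of finite rank. Let $a\in Z(\cls)$, and let $f\in\cli$ satisfy $df(a)\neq0$. Then $Z(\cls)$, $Z(\cli)$ and $Z(f)$ coincide near $a$.
\end{lem}

\begin{proof}
Assume that $a=0$ and $\partial f/\partial z_2(0)\neq0$. In a suitable neighbourhood of $0$, the set $Z(f)$ is a connected smooth curve $\Sigma$ with coordinate $z_1$. It suffices to show that every function in $\cls$ vanishes on $\Sigma$.

If not, choose $g\in\cls$ for which $g|_\Sigma$ has a zero of least order $N\geq1$ at $0$. Write
\[
f=z_1f_1+z_2f_2, \qquad g=z_1g_1+z_2g_2 \qquad (f_i\in H^\infty,\ g_i\in H^2),
\]
and put $\Delta=f_2g_1-f_1g_2\in H^2$. Then
\[
z_1\Delta=f_2g-fg_2\in\cls, \qquad z_2\Delta=fg_1-f_1g\in\cls .
\]
Since $f_2(0)\neq0$, the first identity shows that $\Delta|_\Sigma$ has order $N-1$ at $0$. So $\Delta\notin\cls$. The vector $e=\pq\Delta$ is therefore nonzero, and $C_1e=C_2e=0$. As $1\in\clq$, the operator $\ip{\,\cdot\,}{1}\,e$ is a module map of rank one, a contradiction.
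\end{proof}

For a holomorphic map $\psi:\D\to\D$, let $\Gamma_\psi=\{(\lambda,\psi(\lambda)):\lambda\in\D\}$. This is a retract of $\D^2$.

\begin{prop}\label{prop: graph}
Suppose that $\clq$ has the lifting property and is not a coordinate model space, that $\cli\neq\{0\}$, and that $Z(\cls)\neq\emptyset$. Then, after interchanging the variables if necessary,
\[
Z(\cls)=Z(\cli)=\Gamma_\psi
\]
for some holomorphic $\psi:\D\to\D$.
\end{prop}

\begin{proof}
By Proposition \ref{prop: rank}, $\clq$ has no nonzero module map of finite rank. Corollary \ref{cor: zeros}(2) and Lemma \ref{lem: curve} then show that $Z(\cls)$ is a closed one-dimensional complex submanifold of $\D^2$ that is relatively open in $Z(\cli)$. Let $W$ be one of its components. It is open and closed in $Z(\cli)$. With $\rho$ denoting the pseudohyperbolic distance, put
\[
\delta(p,q)=\rho(p_1,q_1)-\rho(p_2,q_2) \qquad (p,q\in W,\ p\neq q).
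\]

If $\delta(p,q)=0$ for some pair, then $p$ and $q$ lie on a balanced disc $D$. By Corollary \ref{cor: zeros}(1), $D\subseteq Z(\cli)$, and hence $D\subseteq W$. Both are closed connected smooth curves, so $W=D$, which is a graph.

Otherwise $\delta$ has constant sign, because the complement of the diagonal in $W\times W$ is connected. Say $\delta>0$. The first coordinate is then an injective holomorphic map from $W$ to $\D$, so its range is open. If the first coordinates of a sequence in $W$ converge in $\D$, then $\delta>0$ keeps the second coordinates in a compact subset of $\D$. So the range is also closed in $\D$. Again $W$ is a graph. In both cases we may write $W=\Gamma_\psi$.

Suppose that $Z(\cli)$ contains a point outside $\Gamma_\psi$. Applying an automorphism in each variable, we may assume that this point is $0$, so that $\psi(0)\neq0$. The meromorphic function $\chi(\lambda)=\psi(\lambda)/\lambda$ has a pole at $0$. It also takes a value in $\D$, since otherwise the Schwarz lemma for $1/\chi$ would give $|\psi|\geq1$. Its range is open and connected, and so contains an arc of $\T$. For each $\zeta$ in this arc, the balanced disc $\lambda\mapsto(\lambda,\zeta\lambda)$ passes through $0$ and through a point of $\Gamma_\psi$. By Corollary \ref{cor: zeros}(1) it lies in $Z(\cli)$. The homogeneous terms of each $f\in\cli$ then vanish on infinitely many lines, so $\cli=\{0\}$. This contradiction completes the proof.
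\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: classes}, case \textup{(c)}]
A finite-dimensional quotient module contained in $\clq$ is spanned by joint root vectors of $(M_{z_1}^*,M_{z_2}^*)$. Let $v$ be such a vector, with joint eigenvalue $\bar a$. Then $k_a\in\clq$, so $a\in Z(\cls)$. By the $H^2$ version of \eqref{eq: Taylor} at $a$, there is $N$ such that $v$ is orthogonal to all functions in $H^2$ that vanish to order $N$ at $a$. By hypothesis these vectors span a dense subspace of $\clq$, and in particular $Z(\cls)\neq\emptyset$.

Suppose that $\clq$ has the lifting property and is not a coordinate model space. By Proposition \ref{prop: graph} we may assume that $Z(\cls)=\Gamma_\psi$, so that $\clq_{\Gamma_\psi}\subseteq\clq$. Let $h\in H^2$ vanish on $\Gamma_\psi$, and let $v$, $a$, $N$ be as above. By Corollary \ref{cor: zeros}(2) there is $f\in\cli$ with $df(a)\neq0$. This is a local defining function for $\Gamma_\psi$, so $h/f$ is holomorphic near $a$. For a suitable Taylor polynomial $p$ of $h/f$, the function $h-pf$ vanishes to order $N$ at $a$. Hence $\ip{h}{v}=\ip{pf}{v}=0$. Thus $h\in\cls$, and $\clq=\clq_{\Gamma_\psi}$.
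\end{proof}

Case (d) requires two approximation lemmas. The first uses a standard dilation device for polynomials without zeros (compare \cite{G}).

\begin{lem}\label{lem: cancel}
Let $q=\sum_{j=0}^dq_j(z_1)z_2^j$ with $q_j\in H^\infty(\D)$. Suppose that $q$ has no zeros in $\D^2$ and that $q_0$ is outer. If $h\in H^\infty$ and $hq\in\cls$, then $h\in\cls$. In particular, this holds for every polynomial $q$ without zeros in $\D^2$.
\end{lem}

\begin{proof}
For fixed $z_1\in\D$ we have $q=q_0\prod_{j=1}^d(1-\beta_jz_2)$ with $|\beta_j|\leq1$. For $0<r<1$, the function $q^{(r)}(z)=q(z_1,rz_2)$ therefore satisfies
\[
|q_0/q^{(r)}|\leq(1-r)^{-d} \quad\text{and}\quad |q/q^{(r)}|\leq2^d .
\]
So the functions $hq\,q_0/q^{(r)}$ lie in $\cls$, are uniformly bounded, and converge pointwise to $hq_0$ as $r\to1$. Hence $hq_0\in\cls$. Since $q_0$ is outer and $h$ is bounded, $h\in\cls$. The last statement holds because a polynomial without zeros in $\D$ is outer.
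\end{proof}

\begin{lem}\label{lem: generator}
For every holomorphic $\psi:\D\to\D$, the submodule generated by $z_2-\psi(z_1)$ is $\clq_{\Gamma_\psi}^\perp$.
\end{lem}

\begin{proof}
Let $h=\sum_jh_j(z_1)z_2^j\in H^2$ vanish on $\Gamma_\psi$, and let $g=\sum_jg_j(z_1)z_2^j\in H^2$ be orthogonal to $(z_2-\psi(z_1))H^2$. We must show that $\ip{h}{g}=0$. The condition on $g$ says that $g_j=M_\psi^{*j}g_0$. For $N\geq2$ define holomorphic functions on $\D$ by
\[
s_N=\sum_{j<N}\psi^jh_j, \qquad r_N=\sum_{j\geq0}\psi^jh_{N+j}.
\]
Then $\ip{h}{g}=\lim_N\ip{s_N}{g_0}$, and $s_N=-\psi^Nr_N$.

Put $G=\sum_j|h_j|^2$. At points where $|\psi|^2\leq1-1/N$, the Cauchy--Schwarz inequality gives $|r_N|^2\leq NG$. At the other points $|\psi|^{2N}\geq1/4$, and so $|r_N|^2\leq4|s_N|^2\leq4NG$. Hence $r_N\in H^2(\D)$ with $\|r_N\|\leq2\sqrt N\|h\|$, and
\[
|\ip{s_N}{g_0}|=|\ip{r_N}{g_N}|\leq2\sqrt N\,\|g_N\|\,\|h\| .
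\]
Since $\sum_N\|g_N\|^2<\infty$, the right side has lower limit zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: classes}, case \textup{(d)}]
Let $\cls$ be the closure of an ideal $J\subseteq\C[z_1,z_2]$. If $J=\{0\}$, then $\clq=H^2$ is a retract module. Otherwise write $J=pJ'$, where $p$ is the greatest common divisor of $J$. The ideal $J'$ has finitely many zeros in $\C^2$. If none of them lies in $\D^2$, then by the Nullstellensatz $J'$ contains a product of factors $z_i-c$ with $|c|\geq1$. Lemma \ref{lem: cancel} thus gives
\begin{equation}\label{eq: gcd}
Z(J')=\emptyset \quad\Longrightarrow\quad p\in\cls .
\end{equation}
If $Z(\cls)=Z(p)\cup Z(J')$ were empty, then \eqref{eq: gcd} and Lemma \ref{lem: cancel} would give $1\in\cls$, contrary to $\clq\neq\{0\}$. So $Z(\cls)\neq\emptyset$.

Suppose that $\clq$ has the lifting property and is not a coordinate model space. By Proposition \ref{prop: graph} we may assume that $Z(\cls)=\Gamma_\psi$. As $Z(J')$ is finite, $Z(p)=\Gamma_\psi$. At each $a\in\Gamma_\psi$, Corollary \ref{cor: zeros}(2) provides a function in $\cls$, and hence by density one in $J$, with nonzero differential. It follows that $dp(a)\neq0$ and $a\notin Z(J')$. So $Z(J')=\emptyset$, and $p\in\cls$ by \eqref{eq: gcd}.

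Division in the variable $z_2$ gives
\[
p=(z_2-\psi(z_1))\,q, \qquad q=\sum_{j=0}^dq_j(z_1)z_2^j, \quad q_j\in H^\infty(\D).
\]
Since $Z(p)=\Gamma_\psi$ and $dp\neq0$ there, $q$ has no zeros in $\D^2$. If $\psi=0$, then $q_0$ is a polynomial. If $\psi\neq0$, then $\psi q_0=-p(\cdot,0)$ is a nonzero polynomial. In both cases the zero-free function $q_0$ has no singular inner factor, so it is outer. Lemma \ref{lem: cancel} shows that $z_2-\psi(z_1)\in\cls$. By Lemma \ref{lem: generator}, $\clq_{\Gamma_\psi}^\perp\subseteq\cls$, and the reverse inclusion holds because $Z(\cls)=\Gamma_\psi$. Therefore $\clq=\clq_{\Gamma_\psi}$.
\end{proof}

\section{Pick interpolation and the ball}\label{sec: Pick}

Call a nonempty set $E\subseteq\D^n$ a \textit{Pick set} if every function $w:E\to\C$ for which the kernel
\[
\big(1-w(a)\overline{w(b)}\big)\,k_b(a) \qquad (a,b\in E)
\]
is positive semidefinite extends to a function in the closed unit ball of $H^\infty$. The formula $X^*k_a=\overline{w(a)}k_a$ identifies these functions $w$ with the contractive module maps on $\clq_E$. So $E$ is a Pick set exactly when $\clq_E$ has the lifting property. By a \textit{coordinate disc} we mean a subset of $\D^n$ obtained by fixing all coordinates but one.

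\begin{cor}\label{cor: Pick}
\textup{(1)} A nonempty finite subset of $\D^n$ is a Pick set if and only if it lies in a coordinate disc.

\textup{(2)} Let $E\neq\emptyset$ be the set of common zeros of a family of functions in $H^\infty(\D^2)$. Then $E$ is a Pick set if and only if it lies in a coordinate disc or is a retract.
\end{cor}

\begin{proof}
The module $\clq_E$ is a coordinate model space exactly when $E$ lies in a coordinate disc. So (1) follows from Proposition \ref{prop: rank}. In (2), either $E=\D^2$ or case (c) of Theorem \ref{thm: classes} applies. If $\clq_E=\clq_V$ for a retract $V$, then $E=V$, because both are sets of common zeros of bounded functions.
\end{proof}

The method of Section \ref{sec: Beurling} also applies to the Hardy space of the unit ball $\B_n$, where the lifting property and Pick sets are defined in the same way. Part (2) below is the counterpart, for the Pick condition, of the theorem of Kosi\'nski and McCarthy \cite{KM} on norm preserving extensions in the ball.

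\begin{thm}\label{thm: ball}
Let $n\geq2$.
\begin{enumerate}
\item If $\theta$ is a nonconstant inner function on $\B_n$, then $H^2(\B_n)\ominus\theta H^2(\B_n)$ does not have the lifting property.
\item Let $E\neq\emptyset$ be the set of common zeros of a family of functions in $H^\infty(\B_n)$. Then $E$ is a Pick set if and only if it is the intersection of $\B_n$ with a complex affine subspace.
\end{enumerate}
\end{thm}

\begin{proof}
We use the following standard facts. Automorphisms of $\B_n$ act unitarily on $H^2(\B_n)$ by weighted composition. They preserve affine sections and act transitively on sections by complex lines. On $H^2(\B_n)$ we have $\sum_iM_{z_i}^*M_{z_i}=I$, and $[M_{z_1},M_{z_1}^*]$ is compact. Finally, \eqref{eq: Taylor} holds in $H^\infty(\B_n)$, by Leibenson's solution of Gleason's problem \cite[Section 6.6]{R}.

We claim that Proposition \ref{prop: slice} holds for $\gamma(\lambda)=(\lambda,0,\ldots,0)$, and hence for its images under automorphisms. Let $\pi$, $T_i$ and $A_i$ be as in Lemmas \ref{lem: defect} and \ref{lem: orbit}, but now put $\cln=\{\xi:\|T_1\xi\|=\|\xi\|\}$. Let $\xi\in\cln$. From $\sum_i(C_i^*C_i+A_i^*A_i)=I$ we get
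\[
T_j\xi=0 \quad (j\geq2), \qquad \pi(A_i^*A_i)\xi=0 \quad (i\geq1).
\]
So $\pi(B)\xi=0$, where $B=C_2^*C_2+A_2^*A_2=\pq M_{z_2}^*M_{z_2}|_{\clq}$. The operator $B$ is positive and injective. Hence the products $KB$ with $K$ compact are dense in the compact operators, and $\pi(K)\xi=0$ for every compact $K$. Since $[C_1,C_1^*]-A_1^*A_1$ is compact, it follows that $T_1T_1^*\xi=T_1^*T_1\xi=\xi$, and so $T_1^*\xi\in\cln$.

This replaces Lemma \ref{lem: orbit}. In the proof of Proposition \ref{prop: slice}, the equality $\ell(z_1)=1$ gives $\xi\in\cln$. The vectors $\xi_N$ now satisfy $T_1\xi_N=\xi_{N-1}$ and $T_j\xi_N=0$ for $j\geq2$. Thus \eqref{eq: two expansions} holds with $g=f_{(N,0,\ldots,0)}$, and the rest of that proof is unchanged. The claim follows.

If the module in (1) had the lifting property, then almost every slice of $\theta$ would be an automorphism of $\D$. As in the proof of Theorem \ref{thm: Beurling}, the inner function $(\theta-\theta(0))/(1-\overline{\theta(0)}\theta)$ would be linear. But a linear function has a zero on the unit sphere when $n\geq2$.

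In (2), affine sections are retracts and hence Pick sets. Conversely, let $E$ be a Pick set, and assume after an automorphism that $0\in E$. By the claim applied to $\clq_E$, the set $E$ contains the section of $\B_n$ by the complex line through any two of its points. So $E=\C E\cap\B_n$, and $E$ contains the midpoint of any two of its points. Hence $\C E$ is a linear subspace.
\end{proof}

\end{document}
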